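# Persistence of anomalous localization at all frequencies in driven wires with non-diagonal disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the band center, a wire with random hopping is anomalously localized: the average logarithm of its conductance $G$ decreases as the square root of its length $L$. Simulations have indicated that a low-frequency electric field produces a transition to Anderson localization. We prove that no such transition occurs. For every frequency, nonzero amplitude and disorder strength, $\langle\ln G\rangle$ is asymptotically proportional to $-\sqrt L$, and $-\ln G/\sqrt L$ has a half-normal limit distribution. The same law holds whenever the Fermi energy is an integer multiple of the photon energy. The proof keeps all Floquet modes and uses no small parameter.

## I. Introduction

Disorder in a one-dimensional wire normally causes Anderson localization [1], with $\langle\ln G\rangle\propto-L$. Pure hopping disorder is an exception. At the band center it gives $\langle\ln G\rangle\propto-\sqrt L$ [2]. The cause is chiral symmetry, and at weak disorder the same behavior is found in static wires with an odd number of channels [3,4]. Rigorous results on static chiral chains are given in Refs. [5,6].

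Molina and Gopar [7] asked whether the anomaly survives an ac electric field. At high frequency they found that it does. At low frequency their simulations were fitted by $\langle\ln G\rangle\propto-L$, with a nearly log-normal distribution. They interpreted this as a transition to Anderson localization, caused by the mixing of Floquet modes, and left the theory of this regime open.

Driven systems can have a chiral symmetry that includes a reflection in time [8], and it can produce delocalization transitions [9]. Symmetry alone, however, does not determine the conductance. The driven wire has infinitely many channels, an unbounded transfer matrix, and only one random number per bond. Neither the weak-disorder theory [3,4] nor the classical limit theorems for random matrix products [10] apply to it.

In this paper we determine the long-wire conductance distribution of the model of Ref. [7] for all driving parameters. Exactly one channel stays critical, and it controls the conductance. The linear behavior seen in the simulations must therefore be a finite-length crossover.

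Section II defines the model and states the result. Section III constructs a compact transfer operator for all Floquet modes, and Sec. IV studies its leading Lyapunov exponent. Section V proves a central limit theorem, from which Sec. VI obtains the conductance distribution. Section VII concludes.

## II. The driven random hopping chain

With $\hbar$ and the lattice constant equal to one, the Hamiltonian is

$$H(t)=\sum_{n=1}^{L-1}t_n(c_n^\dagger c_{n+1}+c_{n+1}^\dagger c_n)+v\cos\omega t\sum_{n=1}^L(n-n_0)c_n^\dagger c_n .\tag{1}$$

The $\ln t_n$ are independent and uniform on $[-w/2,w/2]$. The offset $n_0$ fixes the zero of the ac potential. We allow any $|n_0|\le L$, which includes both the choice $n_0=0$ of Ref. [7] and a centered potential.

Wide-band leads add self-energies $-i\Gamma_1/2$ and $-i\Gamma_L/2$ at the end sites. In terms of the Floquet Green functions $G^{(m)}$, the conductance is [7,11]

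$$G=\tfrac12(T_{L1}+T_{1L}),\qquad T_{ij}=\Gamma_1\Gamma_L\sum_m|G^{(m)}_{ij}(E_F)|^2 .\tag{2}$$

**Theorem.** *Let $w,\omega,\Gamma_1,\Gamma_L>0$, $v\neq0$, and $E_F=k\omega$ with $k$ an integer. There is a number $0<\sigma<\infty$, depending only on $w,\omega,v$, such that as $L\to\infty$*

$$-\frac{\ln G}{\sqrt L}\to2\sigma|Z|\ \text{ in distribution},\qquad \frac{\langle\ln G\rangle}{\sqrt L}\to-\sqrt{8/\pi}\,\sigma ,\tag{3}$$

*where $Z$ is a standard normal variable.*

We measure energies in units of $\Gamma_1/2$, which only shifts the interval on which $\ln t_n$ is uniform. The letters $c,C$ denote positive constants independent of $L$, $n_0$ and the sample.

Put $\theta=\omega t+\pi/2$ and $u=e^{i(v/\omega)\cos\theta}$. Functions of $\theta$ carry the $L^2$ norm for $d\theta/2\pi$. Writing the wave function as $u^{n-n_0}\psi_n$ turns the Floquet operator at zero energy into

$$(\mathcal K\psi)_n=i\omega\partial_\theta\psi_n-t_nu\psi_{n+1}-t_{n-1}u^{-1}\psi_{n-1}+\tfrac i2(\Gamma_1\delta_{n1}+\Gamma_L\delta_{nL})\psi_n ,$$

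with $\psi_0=\psi_{L+1}=0$. This operator has compact resolvent. A zero mode would vanish at site 1, by the imaginary part of $\langle\psi,\mathcal K\psi\rangle$, and then at every site. Hence $\mathcal G=\mathcal K^{-1}$ exists, and

$$T_{L1}=\Gamma_1\Gamma_L\|\mathcal G_{L1}u^{n_0-1}e^{-ik\theta}\|^2 .$$

Let $R$ be the reflection $\theta\to-\theta$. Conjugation by $(-1)^nR$ sends $\mathcal K$ to $-\mathcal K^\dagger$. This is the chiral symmetry of the driven wire, and it gives $\|\mathcal G_{1L}\|=\|\mathcal G_{L1}\|$.

It is convenient to replace $\Gamma_L$ by $\Gamma_L'=2t_L^2$, where $t_L$ is one more independent hopping. We have

$$\mathcal G'_{L1}=\big[1+\tfrac i2(\Gamma_L-\Gamma_L')\mathcal G'_{LL}\big]\mathcal G_{L1},\qquad\|\mathcal G'_{LL}\|\le2/\Gamma'_L,$$

and likewise with primed and unprimed quantities exchanged. The replacement therefore changes every $\|\mathcal G_{L1}f\|$ by a bounded factor only.

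Set $\phi_n=i^n\psi_n$ and $D=-\omega\partial_\theta$. The equation with a source $f$ at site 1 becomes

$$\phi_{n+1}=t_n^{-1}u^{-1}(D\phi_n+\chi_n),\qquad\chi_{n+1}=t_nu^{-1}\phi_n,\qquad 1\le n\le L,\tag{4}$$

with boundary conditions $\phi_1+\chi_1=f$ and $\phi_{L+1}=\chi_{L+1}$. Define the reflection and transmission operators by

$$rf=\phi_1-\chi_1,\qquad\tau f=\phi_{L+1}+\chi_{L+1}.$$

The operator $\tau=2i^Lt_Lu^{-1}\mathcal G'_{L1}$ is compact. It is injective because Eq. (4) can be solved backwards.

Equation (4) preserves the real Hilbert space $\mathcal H=\{\phi:\overline{\phi(\theta+\pi)}=\phi(\theta)\}$, on which $u$ is orthogonal and $D$ is antisymmetric. An orthonormal basis consists of the even functions $e_0=1$, $e_m=\sqrt2\,i^m\cos m\theta$ and the odd functions $o_m=\sqrt2\,i^m\sin m\theta$, $m\ge1$. They satisfy $De_m=\omega m\,o_m$ and $Do_m=-\omega m\,e_m$. Since $\tau$ is real, we obtain

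$$c\,\|\tau\,u^{n_0-1}e_{|k|}\|^2\le G\le C\|\tau\|^2 .\tag{5}$$

## III. Floquet modes: a compact transfer operator

We second quantize the recursion (4), as in Kaufman's spinor treatment of transfer matrices [12]. Let $\mathcal F$ be the fermionic Fock space over $\mathcal H$, with vacuum $\Omega$ and number operator $N$. Put $\Psi(\phi,\chi)=a(\phi)+a^\dagger(\chi)$. The *charge* is the number of particles in even modes minus the number in odd modes, and $\mathcal F_q$ is the sector of charge $q$. Define

$$\Xi=a^\dagger(e_0)\prod_{m\ge1}\Big(1+\frac{a^\dagger(e_m)a^\dagger(o_m)}{\omega m}\Big)\Omega,$$

$$W\,a^\dagger(\chi_1)\cdots a^\dagger(\chi_j)\Omega=a(\chi_1)\cdots a(\chi_j)\Xi .$$

Let $U$ be the second quantization of $u^{-1}$. The transfer operator is $A(t)=t^NUW$. It maps $\mathcal F_q$ to $\mathcal F_{1-q}$. Summing over the occupation basis gives

$$\|A(t)\|_{\rm HS}^2=\langle\Xi,(1+|t|^2)^N\Xi\rangle\le e^{C(1+|t|^2)} .\tag{6}$$

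Thus $A(t)$ is compact and entire in $t$. For a cut bond, $A(0)=\Omega\,\Omega^TA(1)$ has rank one.

One checks mode by mode that $\Psi(D\phi,\phi)\Xi=0$. The anticommutation relations then give $W\Psi(\phi,\chi)=\Psi(D\phi+\chi,\phi)W$. Consequently, along any solution of Eq. (4),

$$A(t_n)\Psi(\phi_n,\chi_n)=\Psi(\phi_{n+1},\chi_{n+1})A(t_n).\tag{7}$$

The kernel of $W$ is invariant under all $a$ and $a^\dagger$, so it is trivial by irreducibility of the Fock representation. The definition also shows that the transpose $W^T$ is $W$ with $\omega\to-\omega$.

Write $M=A(t_L)\cdots A(t_1)$, and let $M^q$ be its restriction to $\mathcal F_q$. Let $\delta(B)$ be the ratio of the second to the first singular value of an operator $B$. Put $\gamma(f)=\Psi(f,f)$ and

$$X_L=\ln\|M^1\|-\ln\|M^0\| .$$

**Lemma 1.** *(a) $\|M\gamma(f)M^T\|\le\|\tau f\|\,\|M\|^2$.*

*(b) If $\delta(M^0),\delta(M^1)\le e^{-2|X_L|}$, then $\|\tau\|=\operatorname{sech}X_L$ and $\|M\|=\max(\|M^0\|,\|M^1\|)$.*

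*Proof.* Applied to the scattering solution, Eq. (7) gives

$$M[\gamma(f)+\Psi(rf,-rf)]=\gamma(\tau f)M .\tag{8}$$

Multiply on the right by $M^T$ and take the symmetric part. The operator $\Psi(rf,-rf)$ is antisymmetric, so $M\gamma(f)M^T=\frac12\{\gamma(\tau f),MM^T\}$. This proves (a).

Split $f=f_e+f_o$ by parity. The fermion operator $b^\dagger(f)=a^\dagger(f_e)+a(f_o)$ raises the charge by one. With $S=Rr$, Eq. (8) separates by charge into

$$Mb^\dagger((1-S)f)=\tilde b^\dagger(\tau f)M,\qquad Mb((1+S)f)=\tilde b(\tau f)M .$$

Here $\tilde b=b$ for even $L$, and $\tilde b=b^\dagger$ for odd $L$. Taking anticommutators gives $(1-S^T)(1+S)=\tau^T\tau$. Hence $S$ is symmetric and $1-S^2=\tau^T\tau$.

It follows that $S$ has an orthonormal eigenbasis $f_j$ with eigenvalues $\tanh x_j$, where $|x_j|\to\infty$. The singular values of $\tau$ are $\operatorname{sech}x_j$. Combining the first relation with the transpose of the second gives

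$$M^TM\,b^\dagger(f_j)=e^{2x_j}b^\dagger(f_j)\,M^TM .$$

So the compact operator $M^TM$ commutes with the occupation numbers of the modes $f_j$, and has a joint eigenvector with them and the charge. By irreducibility, changing finitely many occupations in this vector produces a basis of $\mathcal F$. Filling level $j$ multiplies the singular value of $M$ by $e^{x_j}$.

In each sector, the largest singular value is obtained by filling the levels with the largest $x_j$. Label the levels in decreasing order so that in $\mathcal F_q$ these are the levels $j\le q$. Then

$$x_1=X_L,\qquad\delta(M^q)=e^{x_{q+1}-x_q}.$$

The hypothesis in (b) gives $x_0\ge|x_1|$ and $x_2\le-|x_1|$, which proves both claims. ∎

## IV. Cut bonds: a finite and simple Lyapunov exponent

We first show that the field couples all states of charge 0 and 1. Let

$$\Delta_j(t_1,\dots,t_{2j-1})=\langle\Omega,A(1)A(t_{2j-1})\cdots A(t_1)\Omega\rangle .$$

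This function factorizes when a hopping with even index vanishes.

**Lemma 2.** *There is a complex $t_*$ with $\Delta_1(t_*)\ne0$. Moreover, let $x\in\mathcal F_q$ and $y\in\mathcal F_{q'}$ be nonzero, with $q,q'\in\{0,1\}$. For all large $n\equiv q-q'\pmod 2$, the entire function $\langle y,A(t_n)\cdots A(t_1)x\rangle$ is not identically zero.*

*Proof.* We complexify the spaces, extending $a$, $a^\dagger$ and the scalar product linearly. Let $\operatorname{low}(x)$ be the lowest particle number present in $x$. If $x\ne0$ has exactly $n$ particles and $B$ is a product of factors $A(t)$ with $t\neq0$, then

$$\operatorname{low}(Bx)\le n+\operatorname{low}(B\Omega).\tag{9}$$

Indeed, some product of $n$ operators $a(\phi)$ with smooth $\phi$ sends $x$ to $\Omega$. By Eq. (7), each of them passes through $B$ as an operator $\Psi$, which removes at most one particle.

We use two particular products. For one site,

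$$A(1)a(e_0)=a^\dagger(u^{-1})A(1),\qquad\operatorname{low}(A(1)\Omega)=1.\tag{10}$$

For two sites, put $B_s=A(1)A(i\sqrt s)$ and $\mathcal L=uDu^{-1}D$. The latter is $\omega^2\partial_\theta^2$ plus a first-order term. So $s-\mathcal L$ is invertible for large $s>0$, and $s(s-\mathcal L)^{-1}\to1$ strongly. Two steps of Eq. (4) give, for every $\phi'$ and a suitable $\chi'$,

$$B_s\,a(\phi)=\Psi(\phi',\chi')B_s,\qquad\phi=i\sqrt s\,(\mathcal L-s)^{-1}u^2\phi' .\tag{11}$$

Applying this to $\Omega$ shows that every $a(\phi')$ annihilates the lowest component of $B_s\Omega$. Hence $\operatorname{low}(B_s\Omega)=0$, and we can take $t_*=i\sqrt s$.

Suppose now that some nonzero $x\in\mathcal F_0\oplus\mathcal F_1$ has $\langle\Omega,Bx\rangle=0$ for every nonempty product $B$. Let $\mathcal N$ be the closed span of all the vectors $Bx$. It is nonzero, invariant and orthogonal to $\Omega$. It is also graded by particle number, as one sees by taking Taylor coefficients in the last hopping. Let $n\ge1$ be its lowest grade, and $\mathcal N_n$ its part of that grade. Define

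$$\mathcal Z=\{\phi\text{ even}:a(\phi)\mathcal N_n=0\}.$$

For $x'\in\mathcal N_n$, Eq. (10) shows that $A(1)a(e_0)x'$ has no component below grade $n+1$. By Eq. (9), this forces $a(e_0)x'=0$. So $1\in\mathcal Z$. Similarly, if $\phi'\in\mathcal Z$ in Eq. (11), then $B_sa(\phi)x'$ has no component below grade $n$, and Eq. (9) gives $\phi\in\mathcal Z$.

Thus the closed space $\mathcal Z$ is invariant under $(s-\mathcal L)^{-1}u^2$. Expanding as $s\to\infty$, its smooth elements remain in $\mathcal Z$ under $u^2$ and under $\mathcal Lu^2$. They therefore remain in $\mathcal Z$ under

$$u^{6-2j}\mathcal Lu^{2j}=u^6\big(D+(2j-1)iv\sin\theta\big)\big(D+2jiv\sin\theta\big),\qquad j=1,2,3.$$

The second difference in $j$ is a nonzero multiple of $u^6\sin^2\theta$. Applying the operator with $j=1$ to the function $1$ then gives $u^6\cos\theta\in\mathcal Z$. It follows that $\mathcal Z$ contains $u^{2m}p(\cos\theta)$ for every polynomial $p$ of degree at most $2l+1$, whenever $m\ge3l+3$.

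If an even function $h$ annihilates $\mathcal Z$, the entire function $\int h(\theta)e^{iz\cos\theta}d\theta$ has zeros at $z=2mv/\omega$ whose orders grow linearly in $m$. It has exponential type, so Jensen's formula forces it to vanish. Hence $h=0$, and $\mathcal Z$ contains all even functions.

Vectors in $\mathcal N_n$ therefore have no even particles. For charge 0 or 1 and $n\ge1$ this is impossible.

We conclude that $\langle\Omega,Bx\rangle\ne0$ for some product $B$. Setting its last hopping to zero makes $Bx$ a nonzero multiple of $\Omega$. The same argument for $t^NU^TW^T$, which is $A(t)$ with $\omega\to-\omega$, applied to $U^Ty$, gives a product $B'$ with $\langle y,B'\Omega\rangle\ne0$. Inserting any number of factors $A(0)A(t_*)$ between $B'$ and $B$ completes the proof. ∎

Let $\Lambda=\lim L^{-1}\langle\ln\|M^q\|\rangle$ for $q=0,1$. The two values of $q$ have the same Lyapunov exponents, because a shift by one bond exchanges the sectors. This is the origin of criticality. For compact operators, however, $\Lambda$ could be $-\infty$. We exclude this by a subharmonicity argument in the spirit of Herman [13].

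**Lemma 3.** *$\Lambda>-\infty$.*

*Proof.* The density of $t_n$ is bounded and decreasing. It is therefore a mixture of uniform laws on intervals whose inverse lengths have finite mean. A uniform variable on $[-1,1]$ has the law of $\varrho\cos\varphi$, with $\varphi$ a uniform angle and $\varrho$ independent with density $\varrho/\sqrt{1-\varrho^2}$. Hence we may write

$$t_n=\bar t_n+\alpha_n\cos\varphi_n,\qquad\langle1/\alpha_n\rangle<\infty,$$

with $\varphi_n$ uniform and independent of $(\bar t_n,\alpha_n)$. For a large constant $R_0$, put

$$t_n(z)=\bar t_n+\alpha_n\cos\big(\varphi_n+z\ln(2R_0/\alpha_n)\big),\qquad\Phi(z)=\langle\ln|\Delta_l(t(z))|\rangle .$$

For fixed $(\bar t_n,\alpha_n)$, the average over the angles is subharmonic in $z$ and independent of $\operatorname{Re}z$. It is thus convex in $\operatorname{Im}z$, which gives

$$\Phi(0)\ge3\Phi(i)-2\Phi(3i/2).$$

Since $|t_n(3i/2)|^2\le C/\alpha_n$, Eq. (6) yields $\Phi(3i/2)\le Cl$. It remains to prove $\Phi(i)\ge-Cl$.

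For fixed $(\bar t_n,\alpha_n)$, the point $t_n(i)$ lies on an ellipse between the circles of radii $R_0/2$ and $2R_0$. Averages of polynomials in $t_n(z)$ do not depend on $z$. So the law of $t_n(i)$ is the harmonic measure of the ellipse, seen from the random point $t_n(0)$.

Let $\mu$ be the full law of $t_n(i)$. Let $h_0$ and $h_*$ be the harmonic measures seen from $0$ and $t_*$, averaged over the ellipses. For large $R_0$, Harnack's inequality gives

$$\mu\le1.1\,h_*,\qquad\mu=0.9\,h_0+\mu',\qquad0\le\mu'\le0.2\,h_0 .$$

On every even bond, replace $0.9\,h_0$ by a point mass of weight $0.9$ at $t=0$. By subharmonicity this can only lower the average of $\ln|\Delta_l|$. The chain now breaks into pieces.

Choose $C$ so that $Cj-\ln|\Delta_j|\ge0$ whenever all $|t_n|\le2R_0$. This quantity is superharmonic in each hopping and additive over pieces. A given piece of $2j$ sites therefore contributes to its average at most

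$$(0.2)^{j-1}(1.1)^j\big[Cj-\ln|\Delta_j(t_*,0,t_*,\dots,0,t_*)|\big]=(0.2)^{j-1}(1.1)^j\,j\,\big[C-\ln|\Delta_1(t_*)|\big].$$

Summing over $j$ and the $l$ starting positions gives $\Phi(i)\ge-Cl$. Finally, $|\Delta_l|\le\|M^0\|$ for $L=2l$. ∎

Extend the hoppings to $n\in\mathbb Z$. Call $n\le0$ the past and $n\ge1$ the future. We apply the multiplicative ergodic theorem for compact operators [14,15] to the two-step products on $\mathcal F_q$, $q=0,1$. Since $\Lambda$ is finite, it has finite multiplicity $d$, and there is an invariant splitting $\mathcal F_q=E\oplus F$. The $d$-dimensional fast space $E$ depends only on the past. The slow space $F$ depends only on the future.

**Lemma 4.** *We have $d=1$. Let $\zeta$ be a unit vector spanning $E$, and $\xi$ a unit normal to $F$. For each fixed nonzero $x\in\mathcal F_q$, both $\langle\zeta,x\rangle$ and $\langle\xi,x\rangle$ are almost surely nonzero.*

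*Proof.* A nonzero analytic function of the hoppings vanishes with probability zero. So Lemma 2 and dominated convergence give two facts.

1. Every stationary measure $\nu$ on projective space gives zero mass to each closed hyperplane. Indeed, $\nu(y^\perp)=\int\mathbb P(\langle y,A(t_{2n})\cdots A(t_1)x\rangle=0)\,d\nu(x)\to0$.
2. A fixed $x\ne0$ almost surely lies outside $F$. Indeed, $x\in F$ implies that $A(t_{2n})\cdots A(t_1)x$ is orthogonal to a normal of the shifted slow space. That normal is independent of $t_1,\dots,t_{2n}$, and its law does not depend on $n$.

These facts give the last assertion once $d=1$ is known.

Suppose $d\ge2$, and take $q=0$. We use Ledrappier's invariance principle [16]. It concerns a $GL(d,\mathbb R)$ cocycle over a Bernoulli shift that depends only on the future, has integrable logarithmic norms in both directions, and has all its exponents equal. It states that the conditional measures of any invariant probability on the projective bundle also depend only on the future.

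The principle applies to the cocycle on $\mathcal F_0/F$ and, with time reversed, to the cocycle on $E$. Integrability holds because the norms are bounded and the determinants have a finite growth rate.

Take an invariant probability on the projective bundle of $E$, which exists by compactness of the fibers. Its conditional measure $m$ depends only on the past. Its image $\bar m$ under the quotient map $\pi_F$ depends only on the future. The average $\nu$ of $m$ is stationary, and independence of past and future gives $\bar m=(\pi_F)_*\nu$. By fact 1, neither $\bar m$ nor $m$ charges a hyperplane.

Fix a typical past and typical $t_3,t_4,\dots$. Let $F'$ and $\bar m'$ be the slow space and measure determined by the latter. For almost all $(t_1,t_2)$, the $d\times d$ matrix

$$B(t_1,t_2)=\pi_{F'}A(t_2)A(t_1)|_E$$

maps $m$ to $\bar m'$. The projective transformations preserving a measure that charges no hyperplane form a compact group [17]. So, for suitable scalar products, $B^TB$ is a multiple of the identity.

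This condition is analytic, and hence holds for all real $t_1,t_2$. (Passing to an analytic closure is an idea of Ref. [18].) But facts 1 and 2 show that $B(1,0)=\pi_{F'}\Omega\,\Omega^TA(1)^2|_E$ has rank exactly one. This is a contradiction. ∎

In particular, the leading right singular vector of a long future product converges to $\pm\xi$. The leading left singular vector of a long past product converges to $\pm\zeta$.

## V. Long wires: large deviations and Gaussian fluctuations

Multiplying $W$ by a constant changes neither Lemma 1 nor $X_L$, so we now normalize $\Lambda=0$. For an interval $I$ of bonds, let $M_I^q$ be the product over $I$, restricted to the sector occupied there by a state that enters the wire with charge $q$. We omit $q$ in statements that hold for both values.

By Lemma 4, there is $\kappa>0$ such that the growth rate of $\wedge^2M_I$ is less than $-\kappa$. Put $\epsilon=\kappa/100$. Call $I$ *regular* if

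$$\big|\ln\|M_I\|\big|\le\epsilon|I|,\qquad\ln\|\wedge^2M_I\|\le-\kappa|I| .$$

Then $\delta(M_I)\le e^{-(\kappa-2\epsilon)|I|}$.

Let $p(\ell)$ be the supremum of the probabilities that an interval of length at least $\ell$ is irregular. The subadditive ergodic theorem gives $p(\ell)\to0$. The two upper bounds in the definition fail with probability at most $Ce^{-c|I|}$, by submultiplicativity and Hoeffding's inequality for blocks of a large fixed length. The difficulty is the lower bound.

We need a small-value estimate that does not depend on the number of variables. By the *polydisc* we mean the set where each $\ln t_n$ is complex and within $4w$ of its mean. There $\|A(t_n)\|\le C$.

**Lemma 5.** *Let $\Phi$ be an entire operator-valued function of finitely many $\ln t_n$. Suppose $\ln\|\Phi\|\le\beta$ on the polydisc, and $\ln\|\Phi\|\ge\beta-\alpha$ with probability at least $1/2$. Then $\mathbb P(\ln\|\Phi\|<\beta-\lambda\alpha)\le Ce^{-c\lambda}$, with absolute constants.*

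*Proof.* The $\ln t_n$ are uniform on a cube. Let $\mathcal E$ be the subset where $\ln\|\Phi\|\ge\beta-\lambda\alpha$. Take a point with $\ln\|\Phi\|\ge\beta-\alpha$ and any segment in the cube through it. Apply Cartan's one-variable estimate to a matrix element of $\Phi$ that realizes the norm at this point. It shows that $\mathcal E$ covers all but a fraction $\eta=Ce^{-c\lambda}$ of the segment.

The geometric Kannan–Lovász–Simonovits lemma [19] states that the points of a closed set $\mathcal E$ having this property for every segment have probability at most $\mathbb P(\mathcal E)^{1/\eta}$. Hence $\mathbb P(\mathcal E)\ge2^{-\eta}\ge1-\eta$. ∎

Put $\rho(B',B)=\|B'B\|/(\|B'\|\|B\|)$. If $B$ has rank one, then $\|B'BB''\|\|B\|=\|B'B\|\|BB''\|$. Approximating a general $B$ by its leading singular component gives

$$|\rho(B'B,B'')-\rho(B,B'')|\le\frac{3\delta(B)}{\rho(B',B)} .\tag{12}$$

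Suppose that $\rho(B_{j+1},B_j)\ge\rho_0$ and $\delta(B_j)\le\rho_0^2/12$ for all $j$. Downward induction using Eq. (12) shows that $\rho(B_K\cdots B_{j+1},B_j)$ is within a factor 2 of $\rho(B_{j+1},B_j)$. This gives a form of the avalanche principle [20]:

$$\ln\|B_K\cdots B_1\|=\ln\|B_K\|+\sum_{j<K}y_j+O(K),\qquad y_j=\ln\frac{\|B_{j+1}B_j\|}{\|B_{j+1}\|}.\tag{13}$$

The next proof handles exceptional blocks by resampling them, following Bourgain [21]. We call a probability *negligible in $\ell$* if it is $O(\ell^{-P})$ for every $P$.

**Lemma 6.** *$p(\ell)$ is negligible in $\ell$.*

*Proof.* We claim that for large $K\le\ell$ with $Kp(\ell)\le1/30$,

$$p(K\ell)\le CK^2p(\ell)^2+CKe^{-cK}.\tag{14}$$

Divide an interval $I$ with $|I|\ge K\ell$ into $K$ blocks of length $\ell'$ or $\ell'+1$, where $\ell'\ge\ell$. Let $B_j$ be their products. Call the index $j$ *bad* if block $j$, block $j+1$ or their union is irregular. Equation (13) applies to every run without bad indices, with $\rho_0=e^{-4\epsilon(\ell'+1)}$.

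Redefine $y_j=0$ for bad $j$, and put $Y=\sum y_j$. Changing one block changes $Y$ by at most $16\epsilon\ell'$. McDiarmid's inequality gives

$$\mathbb P\big(|Y-\langle Y\rangle|>\epsilon|I|/8\big)\le2e^{-cK}.$$

With probability at least $0.9$ no index is bad, and then $|\ln\|M_I\|-Y|\le C\ell'$. Also, $\ln\|M_I\|/|I|\to0$ in probability. These three statements imply $\langle Y\rangle\ge-\epsilon|I|/2$ for large $K$.

*Mark* $j$ if it is bad, or if its conditional probability of being bad, given either one of its two blocks, exceeds $1/10$. By Markov's inequality, a mark has probability at most $63p(\ell)$. Marks at distance two or more are independent. So, except with probability $CK^2p(\ell)^2$, all marks lie in one pair $\{i,i+1\}$.

In that case the blocks other than $i,i+1,i+2$ satisfy two conditions, with indices out of range omitted:

- no index $j\le i-2$ or $j\ge i+3$ is bad;
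- given these blocks, each of $i-1$ and $i+2$ is bad with probability at most $1/10$.

Fix any outer blocks satisfying these conditions, and let $Y'$ be the sum of $y_j$ over $j\le i-2$ and $j\ge i+3$. Then $|Y-Y'|\le C\ell'$. As a function of the three inner blocks, $\ln\|M_I\|\le Y'+C\ell'$ on the polydisc, by Eq. (13) for the two outer runs. With conditional probability at least $1/2$ no index is bad, and then $\ln\|M_I\|\ge Y'-C\ell'$.

Lemma 5 now gives $\ln\|M_I\|\ge Y-\epsilon|I|/4$, except with conditional probability $Ce^{-cK}$. Summing over $i$ and using the bounds on $Y$ proves Eq. (14).

Fix $P\ge6$. Choose $K$ large, and then $\ell\ge K$ with $p(\ell)\le K^{-P}$. By Eq. (14), both inequalities are preserved by the step $(\ell,K)\to(K\ell,\lfloor K^{3/2}\rfloor)$. Along the iteration $\ell/K^3$ does not increase, and $\ell$ is at most squared at each step. Since $p$ is monotone, $p(\ell)=O(\ell^{-P/6})$. ∎

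**Lemma 7.** *(a) Outside an event negligible in $\ell$, for all $n\ge\ell$ and all operators $B\neq0$,*

$$|\rho(M_{[1,n]},B)-\rho(M_{[1,\ell]},B)|\le e^{-\kappa\ell/2}.$$

*The same holds for translated intervals, and for products extended toward the past.*

*(b) For adjacent intervals $I<I'$, all moments of $-\ln\rho(M_{I'},M_I)$ are bounded uniformly in $I,I'$.*

*Proof.* For $\ell\le n\le2\ell$, apply Eq. (12) to $M_{[1,n]}=M_{(\ell,n]}M_{[1,\ell]}$. Outside a negligible event, $[1,\ell]$ and $[1,n]$ are regular and $\|M_{(\ell,n]}\|\le e^{\epsilon\ell}$. The difference in (a) is then at most $3e^{-(\kappa-6\epsilon)\ell}$. A union bound and a sum over the scales $2^j\ell$ prove (a).

For (b), let $n=\max(|I|,|I'|)$ and $\ell\le n$. Truncate each interval to at most $\ell$ bonds next to the junction. Outside a negligible event, the truncated pair has $\rho\ge e^{-4\epsilon\ell}$. By (a), the full pair has $\rho\ge e^{-5\epsilon\ell}$ for large $\ell$.

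For the remaining tail, subadditivity gives $\langle\ln\|M_{I\cup I'}\|\rangle\ge-C$. So Lemma 5 applies with $\alpha,\beta=O(n)$, and bounds each $L^P$ norm of $\ln\rho$ by $C_Pn$. Hölder's inequality then controls the event $\rho<e^{-5\epsilon n}$, which is negligible in $n$. ∎

**Proposition 8.** *$X_L/\sqrt L\to\sigma Z$ in distribution, with $0<\sigma<\infty$, and $\langle X_L^2\rangle\le CL$.*

*Proof.* By Lemma 7(b), $\langle\ln\|M_I^q\|\rangle$ is additive up to a constant. Its growth rate is zero for both $q$, so $\langle X_L\rangle=O(1)$.

Put $X_I=\ln\|M_I^1\|-\ln\|M_I^0\|$. It has the law of $\pm X_{|I|}$, and disjoint intervals give independent variables. For adjacent intervals,

$$\|X_{I\cup I'}-X_I-X_{I'}\|_{L^4}\le C.\tag{15}$$

The standard deviation $s_n$ of $X_n$ thus satisfies $|s_{m+n}-(s_m^2+s_n^2)^{1/2}|\le C$. By doubling, $s_{2^jn}/\sqrt{2^jn}$ converges to a limit $\sigma_n$ with $|s_n-\sigma_n\sqrt n|\le C$. Applying the inequality to $2^jm$ and $2^jn$ shows that $n\sigma_n^2$ is additive. So $\sigma_n=\sigma$ is constant, and

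$$|s_n-\sigma\sqrt n|\le C.\tag{16}$$

Let $k_n$ be the $L^4$ norm of $(X_n-\langle X_n\rangle)/\sqrt n$. Splitting into near halves and using Eq. (15) gives

$$k_n\le\Big(\tfrac59\max_{m<n}k_m^4+C\Big)^{1/4}+C/\sqrt n ,$$

so $k_n$ is bounded. Now split $[1,L]$ into $\lfloor L^{1/4}\rfloor$ nearly equal blocks. By Eq. (15), $X_L$ is the sum of their independent contributions, up to $O(L^{1/4})$ in $L^2$. Lyapunov's central limit theorem gives the Gaussian limit.

It remains to show that $\sigma>0$. Choose $K$ bonds separated by $3\ell$ from each other and from the ends, and resample them one after another. Let $\ell\to\infty$. By Lemma 7(a), the change of $X$ at each step is determined, up to an error that vanishes in probability, by the $\ell$ bonds on either side. The total change therefore converges in distribution to a sum of $K$ independent copies of

$$\varphi(t')-\varphi(t),\qquad\varphi(t)=\ln\left|\frac{\langle\xi_1,A(t)\zeta_0\rangle}{\langle\xi_0,A(t)\zeta_1\rangle}\right| .$$

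Here $\xi_q,\zeta_q\in\mathcal F_q$ are the vectors of Lemma 4 on the two sides of the bond, and $t,t'$ are independent hoppings.

By Lemma 4, the numerator is almost surely not identically zero, and the denominator is almost surely nonzero at $t=0$. The numerator vanishes at $t=0$, because $\mathcal F_1$ is orthogonal to $\Omega$. By analyticity, $\varphi$ is not constant on any interval.

The symmetric variable $\varphi(t')-\varphi(t)$ is therefore nonzero, and Fatou's lemma gives $\sup_ns_n^2\ge cK$ for every $K$. By Eq. (16), $\sigma>0$. ∎

## VI. Conductance distribution

We must still show that the incoming electron couples to the critical channel. Put

$$f=(1+|j|)^{1/2}u^je_{|k|},\qquad j=n_0-1 .$$

These functions are even, and belong to a compact subset $\mathcal C$ of the Sobolev space $H^{-1}$ that does not contain zero. Indeed, the Fourier coefficients of $u^j$ are $i^mJ_m(jv/\omega)$. The estimates $|J_m(x)|\le C|x|^{-1/2}$ for $|m|\le|x|/2$ and $\sum_mJ_m^2=1$ bound the family in $H^{-3/4}$. Stationary phase at $\theta=0$ excludes the limit zero.

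For a single site, $\tau=2tu^{-1}(1+t^2-D)^{-1}$. Lemma 1(a) therefore gives

$$\|A(t)\gamma(f)A(t)^T\|\le C\|f\|_{H^{-1}} .$$

This extends to bounded complex $t$, because $A(t)=(t/t_0)^NA(t_0)$ for real $t_0\ge|t|$. Define

$$O_L=M^1\gamma(f)(M^0)^T,\qquad\rho_L=\frac{\|O_L\|}{\|M^1_{[2,L]}\|\,\|M^0_{[2,L]}\|}\le C,$$

where only the block of $\gamma(f)$ from $\mathcal F_0$ to $\mathcal F_1$ is kept.

**Lemma 9.** *For large $L$ and uniformly in $f\in\mathcal C$, we have $\|\ln\rho_L\|_{L^2}\le C$ and $\big\|\ln\|O_L\|\big\|_{L^4}\le CL$.*

*Proof.* By Lemma 4, $\rho_\ell$ converges almost surely to

$$|\langle\xi_0,A(t_1)\gamma(f)A(t_1)^T\xi_1\rangle|,$$

where $\xi_q\in\mathcal F_q$ depend only on $t_2,t_3,\dots$. For even $h$, the explicit form of $W^T\Omega$ gives

$$\langle a^\dagger(h)\Omega,W\gamma(f)W^T\Omega\rangle=\langle a(h)W^T\Omega,a(f)W^T\Omega\rangle=\|W\Omega\|^2\langle h,(1-D^2)^{-1}f\rangle .$$

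So the coefficient of the first power of $t_1$ in the matrix element above is a nonzero constant times

$$\langle\xi_0,\Omega\rangle\,\big\langle a^\dagger\big(u^{-1}(1-D^2)^{-1}f\big)\Omega,\xi_1\big\rangle .$$

By Lemma 4 this is almost surely nonzero. The limit of $\rho_\ell$ is therefore almost surely positive. Since $\rho_\ell$ is uniformly Lipschitz in $f$, compactness gives one $c>0$ with $\mathbb P(\rho_\ell\ge c)\ge0.9$ for all large $\ell$ and all $f\in\mathcal C$.

Let $\ell\le L$ and $\beta=\sum_q\ln\|M^q_{(\ell,L]}\|$. By Lemmas 6 and 7, outside an event negligible in $\ell$,

$$|\rho_L-\rho_\ell|\le c/2,\qquad\sum_q\ln\|M^q_{[2,L]}\|\ge\beta-C\ell .$$

Condition on the hoppings beyond $\ell$. By Markov's inequality, except for a negligible set of these hoppings, $\ln\|O_L\|\ge\beta-C\ell$ with conditional probability at least $1/2$. On the polydisc of the first $\ell$ hoppings, $\ln\|O_L\|\le\beta+C\ell$.

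Lemma 5 with $\lambda=\ell$ now shows that $\mathbb P(\ln\rho_L<-C\ell^2)$ is negligible in $\ell$. Applied to all $L$ hoppings, it also gives the $L^4$ bound on $\ln\|O_L\|$, and hence $\|\ln\rho_L\|_{L^4}\le CL$. Together these estimates give the $L^2$ bound. ∎

*Proof of the Theorem.* Suppose $[1,L]$ is regular for both charges. Then $|X_L|\le2\epsilon L$, and Lemma 1(b) applies. By Lemma 1(a),

$$\|\tau f\|\ge\frac{\|O_L\|}{\|M\|^2}\ge c\,\rho_L\,e^{-|X_L|}.$$

Equation (5) therefore gives

$$2\ln\rho_L-\ln L-C\le\ln G+2|X_L|\le C .$$

The complementary event is negligible in $L$. On it we use the bounds $e^{-CL}\|O_L\|^2\le G\le C$, which hold for every sample. Lemma 9 and Hölder's inequality yield

$$\big\|\ln G+2|X_L|\big\|_{L^2}\le C\ln L .\tag{17}$$

Proposition 8 now gives the limit distribution in Eq. (3). Its second-moment bound gives convergence of the mean, and $\langle|Z|\rangle=\sqrt{2/\pi}$.

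Finally, $X_L$ does not involve $k$, $n_0$ or $\Gamma_L$. By Lemma 1(b), $\sigma$ is determined by the limit law of $\ln\|\mathcal G_{L1}\|/\sqrt L$. The resolvent identity of Sec. II, applied at site 1, shows that this law does not depend on $\Gamma_1$ either. ∎

The result can be compared with the high-frequency distribution of Ref. [7]. That distribution mixes ordinary localized wires whose effective length is proportional to $z^{-1/2}$, with $z$ a Lévy variable of index $1/2$. Since $z$ has the law of $Z^{-2}$, its long-wire limit is half-normal. The Theorem shows that this limiting form is exact at every frequency.

## VII. Conclusions and perspectives

We have proved that an ac electric field does not turn the anomalous localization of the random hopping chain into Anderson localization. The field mixes all Floquet modes, but chiral symmetry and translation invariance of the disorder leave one channel without drift. Its logarithmic amplitude has Gaussian fluctuations of order $\sqrt L$, and it determines $\ln G$ up to the logarithmic error in Eq. (17).

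The mixing in fact extends the anomaly. Without the field, a wire at $E_F=k\omega\ne0$ is exponentially localized. With any nonzero field, it obeys the band-center law (3), with the same $\sigma$.

The proof gives neither a closed formula for $\sigma$ nor the length at which the asymptotic law sets in. That length may be large at low frequency, where many channels contribute, and estimating it would connect the Theorem with the simulations of Ref. [7].
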